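\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\et}{\quad\mbox{and}\quad}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\uP}{\mathbf{P}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\den}{\operatorname{den}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\SL}{\operatorname{SL}}

\begin{document}

\title[Exponents of approximation to subspaces]
{Spectrum of the exponents\\ of rational approximation to subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

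\begin{abstract}
A subspace of $\bR^n$ of dimension $d$ has $d(n-d)$ exponents of approximation in the sense of W.~M.~Schmidt, one for each dimension of the approximating rational subspaces and each angle. We show that their reciprocals can be prescribed arbitrarily in an explicit polytope with non-empty interior, defined by going-up and going-down inequalities, and we compute the Hausdorff dimension of the corresponding level sets. This describes the joint spectrum exactly when the exponents exceed explicit bounds, which are void for $d=1$. For the last angles the bound is $1$, and we show that it is optimal.
\end{abstract}

\maketitle

\section{Introduction}

Rational approximation to a point of projective space is the first case of a problem posed by Schmidt \cite{Sc1967} in 1967. Given a subspace $A$ of $\bR^n$ of dimension $d$, how close to $A$ can a rational subspace of dimension $e$ and of bounded height come? Two subspaces make several angles with each other, and each non-trivial angle gives an exponent of approximation. As $e$ varies, one obtains $d(n-d)$ exponents. Schmidt related them through his going-up and going-down theorems. For $d=1$, Laurent \cite{La2009} asked whether the resulting inequalities are the only constraints. Roy \cite{R2016} proved that they are, by means of the parametric geometry of numbers \cite{SS2013,R2015}.

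Much less is known when $2\le d\le n-2$. For the last (that is, largest) angle, de Saxc\'e \cite{dS2026} proved the optimal analogue of Dirichlet's theorem, developed the metric theory, and found the values taken by each exponent separately. Joseph \cite{Jo2022a,Jo2022b} constructed subspaces with a prescribed exponent, and showed that, for the other angles, an exponent may be smaller than a count of rational subspaces suggests. Guillot \cite{Gu2024a} proved that the joint spectrum of the first-angle exponents has non-empty interior. He did the same for two families of last-angle exponents when $d$ divides $n$. The determination of the joint spectrum for $d>1$ is stated as an open problem in \cite{Gu2024b}, already for the last angles.

In this paper we treat all dimensions and all angles at once. We give a system of going-up and going-down inequalities and show that every solution is realized, on a set whose Hausdorff dimension we compute. The system is also necessary as soon as the exponents exceed explicit bounds, so it describes the spectrum exactly in that range. For $d=1$, the range is the whole spectrum and we recover Roy's theorem. For $2\le d\le n-2$, some restriction is unavoidable: we show that one of the inequalities fails as soon as the main bound is crossed. We do not describe the spectrum outside these ranges. That would include Schmidt's problem on the least value of an exponent for an intermediate angle, which remains open.

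As in \cite{R2016}, we realize the exponents by turns, at widely separated scales. However, intermediate angles are not controlled by the successive minima of a one-parameter family of convex bodies, and we work with random lattices instead.

The results are stated in the next section. The necessary conditions are proved in Section~\ref{sec:trans}. Sections \ref{sec:angles} and \ref{sec:fam} contain the main estimate, which bounds the number of unwanted approximations created by one prescribed approximation. The constructions are completed in Section~\ref{sec:proof}, and the counterexample is given in Section~\ref{sec:link}.

\section{Notation and main results}

We fix positive integers $d$ and $m$ and put $n=d+m$. Logarithms are taken in base $2$, we write $x^+=\max(x,0)$, and implied constants depend only on $n$ until Section~\ref{sec:link}. We denote by $p_A$ the orthogonal projection on a subspace $A$ of $\bR^n$, and by $\cG$ the set of subspaces of dimension $d$. We equip $\cG$ with the distance given by the operator norm $\|p_A-p_{A'}\|\le1$, and with the rotation invariant probability measure $\nu$.

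A subspace $B$ is \emph{rational} if it is spanned by $B\cap\bZ^n$. Its \emph{height} $H(B)$ is then the covolume of $B\cap\bZ^n$ in $B$. For subspaces $A$, $B$ and $1\le s\le\min(\dim A,\dim B)$, the sine of their $s$-th angle is
\[
 \psi_s(A,B)=\min_{\substack{K\subseteq B\\ \dim K=s}}\
 \max_{\substack{x\in K\\ \|x\|=1}}\dist(x,A).
\]
It is symmetric in $A$ and $B$. We set $\psi_s=0$ for $s\le0$, and $\psi_s=1$ for $s>\min(\dim A,\dim B)$.

A \emph{type} is a pair of integers $T=(j,k)$ with $1\le j\le d$ and $1\le k\le m$. Its \emph{dimension} is
\[
 e=m+j-k.
\]
We write likewise $j',k',e'$ for a type $T'$ and $j_0,k_0,e_0$ for a type $T_0$. For $A\in\cG$ and $\dim B=e$, the condition $\psi_j(A,B)=0$ means that $\dim(A\cap B)\ge j$, or equivalently that $A+B$ has codimension at least $k$. The $dm$ types thus list the angles which do not vanish identically. A type is \emph{last} if $j=\min(d,e)$, that is if $j=d$ or $k=m$. Otherwise it is \emph{intermediate}. There is one last type of each dimension $e=1,\dots,n-1$.

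\begin{definition}
For $A\in\cG$ and a type $T=(j,k)$, we put
\[
 \tau_T(A)=\tau_{j,k}(A)=\liminf_{\alpha\to\infty}\frac1\alpha
 \min\big\{\log H(B)\,;\ \psi_j(A,B)\le2^{-\alpha}\big\},
\]
where $B$ runs through the rational subspaces of dimension $e$. The \emph{spectrum} is the set of all points $\tau(A)=(\tau_T(A))_T$ with $A\in\cG$.
\end{definition}

One may restrict to integers $\alpha$ in this definition. We say that $A$ is \emph{totally irrational} if none of the numbers $\psi_j(A,B)$ above vanishes, for any type. In that case, $1/\tau_T(A)$ is Schmidt's exponent, namely the supremum of all $\mu$ such that $\psi_j(A,B)\le H(B)^{-\mu}$ for infinitely many $B$ of dimension $e$. We use reciprocals because they make all inequalities linear.

We write $T'\preceq T$ if $j'\le j$ and $k'\ge k$. This implies that $e'\le e$.

\begin{definition}
We denote by $\Pi$ the polytope of all points $(\tau_T)\in\bR^{dm}$ which satisfy
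\begin{equation}\label{eq:G}
 0\le\tau_T\le jk/n
\end{equation}
for each type $T$ and, whenever $T'\preceq T$, the going-down and going-up inequalities
\begin{align}
 e\,\tau_{T'}&\le e'\tau_T+j'(k'-k),\label{eq:D}\\
 (n-e')\,\tau_T&\le(n-e)\,\tau_{T'}+k(j-j').\label{eq:U}
\end{align}
\end{definition}

Our main result is the following.

\begin{theorem}\label{thm:main}
For each $\tau\in\Pi$, the set of totally irrational $A\in\cG$ with $\tau(A)=\tau$ is non-empty and has Hausdorff dimension
\[
 dm-\max_{j,k}\,(jk-n\tau_{j,k}).
\]
\end{theorem}

For small $\epsilon>0$, the point $\tau_{j,k}=\epsilon n^{j+k}$ is interior to $\Pi$. So all $dm$ exponents are smoothly independent in the sense of \cite{Gu2024a}. The next result shows that $\Pi$ is the exact answer in a large region.

\begin{theorem}\label{thm:all}
The spectrum coincides with $\Pi$ in the region defined by
\begin{equation}\label{eq:region}
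 \tau_{d,m}\le1\et \tau_{j,k}\le\frac{\min(j,k)}{n}
 \quad(1\le j<d,\ 1\le k<m).
\end{equation}
In particular, it coincides with $\Pi$ in the half-space $\tau_{d,m}\le\min(d,m)/n$.
\end{theorem}

For $d=1$, every $\tau(A)$ satisfies \eqref{eq:region} by Dirichlet's theorem. With $\omega_{e-1}=1/\tau_{1,n-e}-1$, we then obtain the description of the spectrum given in \cite{R2016}.

For the last angles, and for a fixed angle as in Schmidt's theorems, we need no hypothesis on the remaining exponents.

\begin{theorem}\label{thm:last}
Let $\tau_1,\dots,\tau_{n-1}\ge0$ with $\tau_d\le1$, and put
\[
 \eta_e=\frac{\min(d,e)\,(n-\max(d,e))}{n}-\tau_e .
\]
There exists $A\in\cG$ with $\tau_T(A)=\tau_e$ for each last type $T$ if and only if $\eta_1\ge0$ and
\begin{equation}\label{eq:last}
 \frac{n-e-1}{n-e}\,\eta_e\le\eta_{e+1}\le\frac{e+1}{e}\,\eta_e
 \quad(1\le e\le n-2).
\end{equation}
\end{theorem}

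\begin{theorem}\label{thm:fixed}
Fix $j$ with $1\le j\le\min(d,m)$. For $e=j,\dots,m$, let $0\le\tau_e\le\min(1,j(m+j-e)/n)$. There exists $A\in\cG$ with $\tau_{j,m+j-e}(A)=\tau_e$ for each of these $e$ if and only if
\begin{equation}\label{eq:fixed}
 \frac{(e+1)\tau_e-j}{e}\le\tau_{e+1}\le\frac{n-e-1}{n-e}\,\tau_e
 \quad(j\le e<m).
\end{equation}
\end{theorem}

In both results, $A$ can be taken totally irrational, and the dimension formula of Theorem~\ref{thm:main} holds with the maximum restricted to the prescribed types.

By \cite{dS2026}, we always have $\tau_{d,m}(A)\le dm/n$. The hypothesis $\tau_d\le1$ is therefore automatic when $d=1$, $m=1$ or $d=m=2$. In all other cases it is optimal.

\begin{theorem}\label{thm:sharp}
For each real number $\sigma$ with $1<\sigma<dm/n$, there exists $A\in\cG$ with
\[
 \tau_{d,m}(A)=\sigma\et (m+1)\,\tau_{d,m}(A)>m\,\tau_{d-1,m}(A)+m.
\]
It violates \eqref{eq:U}, and the left inequality in \eqref{eq:last} for $e=d-1$.
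\end{theorem}

The second condition in \eqref{eq:region} cannot be omitted either, since Joseph \cite{Jo2022a} found planes of $\bR^4$ with $\tau_{1,1}=1/3>1/4$.

\section{Transference inequalities}\label{sec:trans}

We use the following standard properties of angles and heights, for which we refer to \cite{Sc1967,Sc1968}.
\begin{itemize}
 \item[(A1)] The numbers $\psi_s(A,B)$ with $1\le s\le\dim A$ are the singular values of the restriction of $p_{B^\perp}$ to $A$.
 \item[(A2)] If $B'\subseteq B$ has codimension $r$, then $\psi_{s-r}(A,B')\le\psi_s(A,B)$.
 \item[(A3)] We have $|\psi_s(A,B)-\psi_s(A',B)|\le\|p_A-p_{A'}\|$. Moreover, $\psi_s(gA,gB)\asymp\psi_s(A,B)$ uniformly for $g$ in a compact subset of $\SL_n(\bR)$.
 \item[(A4)] For a type $(j,k)$, $A\in\cG$ and $\dim B=e$, we have $\psi_j(A,B)=\psi_k(A^\perp,B^\perp)$. If $B$ is rational, then $H(B^\perp)=H(B)$.
 \item[(A5)] For each $X>0$, the number of rational subspaces of $\bR^N$ of height at most $X$ is $\ll_N X^N$.
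\end{itemize}
By (A4), we have $\tau_{j,k}(A)=\tau_{k,j}(A^\perp)$. This \emph{duality} exchanges $d$ with $m$ and $e$ with $n-e$. It reverses the order $\preceq$, and it exchanges \eqref{eq:D} with \eqref{eq:U}.

The next lemma and its dual are forms of Schmidt's theorems \cite[Theorems 9 and 10]{Sc1967}. We include the short proof.

\begin{lemma}\label{lem:step}
Let $A\in\cG$ and $T'\preceq T$.
\begin{itemize}
 \item[1)] If $k'=k$, then $e\,\tau_{T'}(A)\le e'\tau_T(A)$.
 \item[2)] If $T'=(j,k+1)$, then $e\min(1,\tau_{T'}(A))\le(e-1)\tau_T(A)+j$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\sigma>\tau_T(A)$. For arbitrarily large $\alpha$, there is a rational $S$ of dimension $e$ with $H(S)\le2^{\sigma\alpha}$ and $\psi_j(A,S)\le2^{-\alpha}$. By Minkowski's second theorem, it contains a rational subspace of dimension $e'$ and height $\ll H(S)^{e'/e}$. Together with (A2), this gives 1).

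For 2), we may assume that $\sigma'=((e-1)\sigma+j)/e$ is less than $1$. Let $K\subseteq S$ realize the minimum which defines $\psi_j(A,S)$. By Minkowski's first theorem, the dual lattice of $S\cap\bZ^n$ in $S$ has a primitive point $z$ with
\[
 \|z\|\le Y\et\|p_Kz\|\le2^{-\alpha}Y,
 \quad\text{where } Y\asymp\big(2^{j\alpha}/H(S)\big)^{1/e}.
\]
Write $\|z\|=2^{-v}Y$ with $v\ge0$, and let $B=S\cap z^\perp$. Then
\[
 1\le H(B)=H(S)\|z\|\ll2^{\sigma'\alpha-v}\le2^{\sigma'(\alpha-v)}.
\]
In particular, $\alpha-v$ tends to infinity with $\alpha$. The unit vectors of $K$ lie within $2^{v-\alpha}$ of $B$, so $\psi_j(A,B)\ll2^{-(\alpha-v)}$. Thus $\tau_{T'}(A)\le\sigma'$.
\end{proof}

The last types are totally ordered by $\preceq$. For two of them, the numbers $jk/n$ satisfy \eqref{eq:D} and \eqref{eq:U} with equality. So, with the notation of Theorem~\ref{thm:last}, these two inequalities read
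\begin{equation}\label{eq:eta}
 \frac{\eta_e}{e}\le\frac{\eta_{e'}}{e'}\et
 \frac{\eta_{e'}}{n-e'}\le\frac{\eta_e}{n-e}\quad(e'\le e),
\end{equation}
and this system is equivalent to \eqref{eq:last}.

\begin{proposition}\label{prop:nec}
The conditions in Theorems \ref{thm:last} and \ref{thm:fixed} are necessary. Moreover, if $\tau(A)$ satisfies \eqref{eq:region}, then $\tau(A)\in\Pi$.
\end{proposition}

\begin{proof}
The inequalities \eqref{eq:fixed} are Part 2) of the lemma and the dual of Part 1).

Write $\tau=\tau(A)$ and suppose that $\tau_{d,m}\le1$. By Part 1) and its dual, $\tau_{j,k}$ is non-decreasing in $j$ and in $k$, so it is always at most $1$. Part 2) then says that $(j-\tau_{j,k})/e$ is non-decreasing in $k$. This is \eqref{eq:D} for $j'=j$, while Part 1) is \eqref{eq:D} for $k'=k$. Passing from $T$ to $(j,m)$ and then to $(j',m)$, we also get \eqref{eq:D} for $k'=m$. Hence \eqref{eq:D} holds whenever $T'$ is last and, by duality, \eqref{eq:U} holds whenever $T$ is last. This yields \eqref{eq:eta}. Dirichlet's theorem on linear forms gives $\eta_1\ge0$, and so \eqref{eq:G} holds for all last types.

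Finally, assume \eqref{eq:region}. Then \eqref{eq:G} holds for the intermediate types. In the remaining cases of \eqref{eq:D}, the type $T'$ is intermediate and $k'>k$, so that $e\tau_{T'}\le j'\le j'(k'-k)$. The inequalities \eqref{eq:U} follow by duality.
\end{proof}

\section{Angles with a random subspace}\label{sec:angles}

We need three estimates. A random subspace is called \emph{uniform} in a Grassmannian if its law is the rotation invariant one. We denote by $\cB(A,r)$ the closed ball of $\cG$ with center $A$ and radius $r$.

\begin{lemma}\label{lem:tube}
Let $T$ be a type, let $\dim B=e$, let $A_0\in\cG$ and let $0<\delta\le\epsilon\le1$. Then
\[
 \nu\{A\in\cB(A_0,\epsilon)\,;\ \psi_j(A,B)\le\delta\}\ll\epsilon^{dm}(\delta/\epsilon)^{jk}.
\]
\end{lemma}

\begin{proof}
Rotating the first $j$ principal vectors of $A$ into $B$ shows that such an $A$ lies within $O(\delta)$ of the Schubert variety $\{A'\,;\ \dim(A'\cap B)\ge j\}$. In each standard affine chart, this is an algebraic set of codimension at least $jk$, defined by equations of degree at most $n$. By \cite{Wo1993}, the $\delta$-neighborhood of an algebraic set of codimension at least $c$ and bounded degree fills a proportion $O((\delta/\epsilon)^c)$ of any ball of radius $\epsilon\ge\delta$.
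\end{proof}

For a subspace $I$ of dimension at most $e$, let $\nu_I$ be the uniform law on the subspaces of dimension $e$ which contain $I$.

\begin{lemma}\label{lem:above}
For each type $T$, each $A_0\in\cG$ and each $\delta>0$, we have
\[
 \nu_I\{B\,;\ \psi_j(A_0,B)\le\delta\}
 \ll\prod_{s=1}^j\min\Big(1,\frac{\delta}{\psi_s(A_0,I)}\Big)^k.
\]
\end{lemma}

\begin{proof}
We realize $B^\perp$ as the image of a standard Gaussian linear map $G\colon\bR^{n-e}\to I^\perp$. The event $\|G\|\le1$ has probability $\gg1$ and, by rotation invariance, it is independent of $B$. So it suffices to bound the probability that $\|G\|\le1$ and $\psi_j(A_0,B)\le\delta$.

Put $\psi_s=\psi_s(A_0,I)$. By (A1), $A_0$ has an orthonormal basis $a_1,\dots,a_d$ whose projections on $I^\perp$ are orthogonal, with norms $\psi_1,\dots,\psi_d$. The vectors $v_s=G^*a_s$ are independent, and $v_s$ is $\psi_s$ times a standard Gaussian vector.

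On our event, $G^*$ has norm at most $\delta$ on a subspace $K\subseteq A_0$ of dimension $j$. Let $J\subseteq\{1,\dots,d\}$ index a Pl\"ucker coordinate of $K$ of largest absolute value. For each $s\in J$, the space $K$ contains a vector $a_s+\sum_{r\notin J}c_ra_r$ with all $|c_r|\le1$. Thus each $v_s$ with $s\in J$ lies within $\sqrt d\,\delta$ of the span of the $v_r$ with $r\notin J$. This span has codimension at least $n-e-(d-j)=k$. For fixed $J$, the probability of this is $\ll\prod_{s\in J}\min(1,\delta/\psi_s)^k$, which is largest for $J=\{1,\dots,j\}$.
\end{proof}

\begin{lemma}\label{lem:inside}
Let $S$ be a Euclidean space of dimension $e_0\le n$, let $I\subseteq S$ have dimension $i$, and let $C\subseteq S$ be uniform of dimension $j_0$. Put $\psi_s=\psi_s(C,I)$ and
\[
 \kappa(s)=s\,(s+e_0-i-j_0)^+.
\]
Let $0\le w\le n$, and let $b,j,p$ be integers with $b\ge1$, $1\le j\le n$ and $p\le j$. Then, with $\delta=2^{-b}$, we have
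\[
 \bE\Big[1_{\psi_p\le\delta}\prod_{s=1}^j\min(1,\delta/\psi_s)^w\Big]
 \ll b^{\,j}\max_{j'}\delta^{\kappa(j')+w(j-j')},
\]
where $p^+\le j'\le\min(j,j_0,i)$ and an empty maximum is $0$.
\end{lemma}

\begin{proof}
Put $u=e_0-i-j_0$. The first $(-u)^+$ angles vanish. By James's formula \cite{Ja1954}, applied to the orthogonal complements if $u<0$, the $\psi_s$ with $(-u)^+<s\le\min(i,j_0)$ have a joint density proportional to
\begin{equation}\label{eq:james}
 \prod_s\psi_s^{|u|}(1-\psi_s^2)^{(|i-j_0|-1)/2}\prod_{r<s}(\psi_s^2-\psi_r^2).
\end{equation}
If we bound $\psi_s^2-\psi_r^2$ by $\psi_s^2$, the exponent of $\psi_s$ becomes $2s-2+u=\kappa(s)-\kappa(s-1)-1$.

For $s=1,\dots,j$, let $b_s$ be the largest integer in $[0,b]$ with $\psi_s\le2^{-b_s}$. For $q=1,\dots,b$, let $j_q$ be the number of these $s$ with $b_s\ge q$. By the above, a given value of $(b_1,\dots,b_j)$ has probability
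\[
 \ll\prod_{s=1}^j2^{-b_s(\kappa(s)-\kappa(s-1))}=\prod_{q=1}^b2^{-\kappa(j_q)}.
\]
For this value, the product in the statement is $\ll\prod_s2^{-w(b-b_s)}=\prod_q2^{-w(j-j_q)}$. When $\psi_p\le\delta$, each $j_q$ lies in the range allowed for $j'$. We conclude by summing over the $O(b^j)$ values of $(b_1,\dots,b_j)$.
\end{proof}

\section{A family of random lattices}\label{sec:fam}

In order to treat all our theorems at once, we allow some exponents to be left unspecified.

\begin{definition}\label{def:cons}
Let $\cF$ be a non-empty set of types. A family $(\tau_T)_{T\in\cF}$ is \emph{consistent} if it satisfies \eqref{eq:G} and if the following holds for all $T_0,T\in\cF$ and each type $T'$, not necessarily in $\cF$.
\begin{itemize}
 \item[(C1)] If $T'\preceq T_0$ and $T'\preceq T$, then
 \[
  (n-e')\tau_T\le\frac{n-e}{e_0}\big(e'\tau_{T_0}+j'(k'-k_0)\big)+k(j-j').
 \]
 \item[(C2)] If $T_0\preceq T'$ and $T\preceq T'$, then
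 \[
  e'\tau_T\le\frac{e}{n-e_0}\big((n-e')\tau_{T_0}+k'(j'-j_0)\big)+j(k-k').
 \]
\end{itemize}
\end{definition}

These two conditions are dual to each other. Each is obtained by eliminating $\tau_{T'}$ between an instance of \eqref{eq:D} and an instance of \eqref{eq:U}. So the points of $\Pi$ are consistent.

A consistent family satisfies
\begin{equation}\label{eq:cons}
 (n-i)\tau_T\le\frac{n-e}{e_0}\big(i\tau_{T_0}+j'(k'-k_0)^+\big)+k(j-j')
\end{equation}
whenever $0\le j'\le\min(j,j_0)$, $k\le k'\le m$ and $i=m+j'-k'$. Indeed, for $j'=0$ this follows from \eqref{eq:G}. For $j'\ge1$ and $k'\ge k_0$, it is (C1). For $k'<k_0$, it is weaker than for $k'=k_0$.

For the rest of this section, we fix a consistent family, a type $T_0\in\cF$ and an integer $t\ge2$. We put
\[
 \tau_0=\tau_{T_0},\quad H_0=2^{\tau_0t+\sqrt t},\quad
 \lambda=H_0^{1/e_0},\quad\lambda'=H_0^{-1/(n-e_0)}.
\]
Write $\bR^n=\bR^{e_0}\times\bR^{n-e_0}$ and let $S$ be the first factor. For a real $e_0\times(n-e_0)$ matrix $U$, define $a$ and $u(U)$ in $\SL_n(\bR)$ by
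\[
 a(x,y)=(\lambda x,\lambda'y)\et u(U)(x,y)=(x+Uy,y).
\]
We consider two independent random objects.
\begin{itemize}
 \item The lattice $\Lambda=a\,u(U)\bZ^n$, where $U$ is uniform modulo integer matrices.
 \item A subspace $A\in\cG$ chosen as follows. Take independent uniform subspaces $C\subseteq S$ and $C'\subseteq S^\perp$ of dimensions $j_0$ and $d-j_0$, and put $A_0=C\oplus C'$. Then choose $A$ with density proportional to $(2^{-t}-\|p_A-p_{A_0}\|)^+$.
\end{itemize}
We define $\Lambda$-rational subspaces and their height $H_\Lambda$ by replacing $\bZ^n$ with $\Lambda$. Since $\Lambda\cap S=\lambda\bZ^{e_0}$, we have
\[
 H_\Lambda(S)=H_0\et\psi_{j_0}(A,S)\le2^{-t}.
\]
Thus $S$ is the prescribed approximation. We sort the other approximations $B$ according to $I=B\cap S$. This is a rational subspace of $\bR^{e_0}$, and its height $H_\Lambda(I)=\lambda^{\dim I}H(I)$ is not random.

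The next lemma is an elementary counterpart of the computation of the constant term of the Eisenstein series which counts rational subspaces (compare with \cite{FMT1989}).

\begin{lemma}\label{lem:mean}
Let $I\subseteq S$ be rational of dimension $i\le e$, and let $X>0$. Let $\Phi\ge0$ be a measurable function on the subspaces of dimension $e$ containing $I$, which is invariant under the orthogonal group of $S^\perp$. Then
\[
 \bE\sum_B\Phi(B)\ll X^{n-i}H_\Lambda(I)^{-(n-e)}\int\Phi\,d\nu_I,
\]
where $B$ runs through the $\Lambda$-rational subspaces of dimension $e$ with $B\cap S=I$ and $H_\Lambda(B)\le X$. The sum is empty unless $H(I)\le XH_0$.
\end{lemma}

\begin{proof}
Put $W=S\cap I^\perp$, $l=e_0-i$, $r=e-i$ and $H_I=H_\Lambda(I)$. We may assume that $r\le n-e_0$. A subspace $B$ of dimension $e$ with $B\cap S=I$ is the sum of $I$ and of the graph of a linear map $Z\colon Y\to W$, where $Y=p_{S^\perp}(B)$ has dimension $r$. We write $\Phi(Y,Z)$ for $\Phi(B)$, and put $\Theta(Z)=\det(1+Z^*Z)^{1/2}$.

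If $B$ is $\Lambda$-rational, then $Y$ is rational. Fix such a $Y$. The lattice $\Lambda_Y=Y\cap\lambda'\bZ^{n-e_0}$ has covolume $H_Y=\lambda'^{\,r}H(Y)$, and the lattice $\Lambda_W=p_W(\Lambda\cap S)$ has covolume $H_0/H_I$. So $L=\Hom(\Lambda_Y,\Lambda_W)$ has covolume $(H_0/H_I)^rH_Y^{-l}$ in $\Hom(Y,W)$. The projection of $\Lambda\cap(S\oplus Y)$ on $W\oplus Y$ is
\[
 \{(x+Z_Uy,\,y)\,;\ x\in\Lambda_W,\ y\in\Lambda_Y\},
 \quad\text{where } Z_U=(\lambda/\lambda')\,p_WU|_Y.
\]
The linear map $U\mapsto Z_U$ is onto and sends integer matrices into $L$. Hence $Z_U$ is uniform modulo $L$.

The subspace $B$ is $\Lambda$-rational exactly when $R=Z-Z_U$ lies in $L\otimes\bQ$, and then
\[
 H_\Lambda(B)=H_I\,H_Y\,\Theta(Z)\den(R),
\]
where $\den(R)$ is the index of $\Lambda_Y\cap R^{-1}\Lambda_W$ in $\Lambda_Y$. As $H_Y\ge1/H_0$ and $H_I\ge H(I)$, this proves the last assertion.

For $x>0$, the number of classes $R$ modulo $L$ with $\den(R)\le x$ is $\ll x^{r+l}$, and it is $0$ if $x<1$. To see this, choose bases of $\Lambda_Y$ and $\Lambda_W$ and represent $R$ by a matrix with entries in $[0,1)$. Its graph is a rational subspace of $\bR^{r+l}$ of height $\ll\den(R)$, and (A5) applies. So, with $X_Z=X/(H_I\Theta(Z))$, the contribution of $Y$ to the expectation is
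\[
 \ll\Big(\frac{H_I}{H_0}\Big)^rH_Y^{\,l}
 \int\Big(\frac{X_Z}{H_Y}\Big)^{r+l}1_{H_Y\le X_Z}\,\Phi(Y,Z)\,dZ.
\]
By the invariance of $\Phi$, we may compute each of these integrals on $\Hom(Y_0,W)$ for one fixed $Y_0$. By (A5), there are $\ll x^{n-e_0}H_0^{\,r}$ subspaces $Y$ with $H_Y\le x$. Therefore
\[
 \sum_{H_Y\le x}H_Y^{-r}\ll H_0^{\,r}x^{n-e_0-r}.
\]
This follows by dyadic summation if $r<n-e_0$, and is clear if $r=n-e_0$ since then $Y=S^\perp$ and $H_Y=1/H_0$. As $l+n-e_0=n-i$, the whole expectation is
\[
 \ll X^{n-i}H_I^{-(n-e)}\int\Theta(Z)^{-(n-i)}\,\Phi(Y_0,Z)\,dZ.
\]

It remains to check that, under $\nu_I$ and given $Y$, the map $Z$ has density proportional to $\Theta^{-(n-i)}$. Realize $B\cap I^\perp$ as the image of a standard Gaussian map $(G_1,G_2)\colon\bR^r\to W\oplus S^\perp$. Given its image $Y$, the map $G_2\colon\bR^r\to Y$ has density proportional to $|\det G_2|^{n-e_0-r}\exp(-\|G_2\|_2^2/2)$, where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. So $Z=G_1G_2^{-1}$ has density proportional to
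\[
 \int|\det G_2|^{n-e_0-r+l}\exp\big(-\|(1+Z^*Z)^{1/2}G_2\|_2^2/2\big)\,dG_2 .
\]
A linear change of variables shows that this is a constant multiple of $\Theta(Z)^{-(n-e_0+l)}$.
\end{proof}

Let $N_T(\Lambda,A;X,\delta)$ denote the number of $\Lambda$-rational subspaces $B$ of dimension $e$ with $H_\Lambda(B)\le X$ and $\psi_j(A,B)\le\delta$. Its mean is not suited to our purpose, because a rare subspace $I$ close to $A$ is counted once for each of the many $B$ which contain it. We use a moment of order less than one instead. Fractional moments of lattice counts appear in other forms in \cite{EMM1998,PY2026}.

\begin{proposition}\label{prop:moment}
For each $T\in\cF$, each integer $\alpha\ge2$ and each $y\in\bR$, we have, uniformly in $t$,
\[
 \bE\big[N_T(\Lambda,A;2^{\tau_T\alpha+y},2^{-\alpha})^{1/n}\big]
 \ll\alpha^n\max(2^{y/n},2^y).
\]
\end{proposition}

\begin{proof}
The dual lattice of $\Lambda$ consists of the points $(\lambda^{-1}x,\lambda'^{-1}(x'-U^*x))$ with $(x,x')\in\bZ^n$. The space $A_0^\perp$ is the sum of independent uniform subspaces of $S^\perp$ and $S$ of dimensions $k_0$ and $m-k_0$. So, after exchanging the two factors of $\bR^n$, the dual lattice and $A^\perp$ are the random objects attached to the dual family and to the type $(k_0,j_0)$. By (A4), which holds for any lattice of covolume $1$ and its dual, we may therefore assume that $e+e_0\le n$. Then
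\[
 \theta=\frac{e_0}{n-e}\in[1/n,1].
\]
Put $X=2^{\tau_T\alpha+y}$, $\beta=\min(\alpha,t)$ and $\delta=2^{1-\beta}$. Write $N_T=\sum_IN_I$, where $N_I$ counts the subspaces $B$ with $B\cap S=I$.

Fix $I$, of dimension $i$. By (A3) and Lemma~\ref{lem:tube}, each $B$ satisfies
\[
 \bP\big(\psi_j(A,B)\le2^{-\alpha}\mid A_0\big)
 \ll2^{-jk(\alpha-\beta)}\,1_{\psi_j(A_0,B)\le\delta}.
\]
The numbers $\psi_s=\psi_s(A_0,I)=\psi_s(C,I)$ depend only on $C$. If $B\supseteq I$ and $\psi_j(A_0,B)\le\delta$, then (A2) gives $\psi_p\le\delta$, where $p=j-e+i$. For fixed $C$, we apply Lemma~\ref{lem:mean} to the function $\Phi(B)=\bP(\psi_j(A,B)\le2^{-\alpha}\mid C)$, which has the required invariance. Together with Lemma~\ref{lem:above}, this yields
\[
 \bE[N_I\mid C]\ll X^{n-i}H_\Lambda(I)^{-(n-e)}\,2^{-jk(\alpha-\beta)}\,
 1_{\psi_p\le\delta}\prod_{s=1}^j\min(1,\delta/\psi_s)^k.
\]
By Jensen's inequality, we have $\bE[N_I^\theta]\le\bE\big[\bE[N_I\mid C]^\theta\big]$. So Lemma~\ref{lem:inside} gives
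\[
 \bE[N_I^\theta]\ll\alpha^jX^{\theta(n-i)}H_\Lambda(I)^{-e_0}\,
 2^{-\theta jk(\alpha-\beta)}\max_{j'}2^{-\beta(\kappa(j')+\theta k(j-j'))},
\]
where $p^+\le j'\le\min(j,j_0,i)$.

We now sum over the subspaces $I$ of dimension $i$ with $H(I)\le XH_0$. For $i\ge1$, (A5) gives
\[
 \sum_IH_\Lambda(I)^{-e_0}\ll H_0^{-i}\big(1+(\log X)^++\log H_0\big)
 \ll\ell_i\,2^{-i\tau_0\beta}
\]
with $\ell_i=\alpha(1+y^+)$, because $H_0\ge2^{\tau_0\beta}$. For $i=0$ there is a single term, and the final bound holds with $\ell_0=1$.

For each $j'$ in the above range, the integer $k'=m+j'-i$ satisfies $k\le k'\le m$ and $\kappa(j')=j'(k'-k_0)^+$. Thus \eqref{eq:cons} and \eqref{eq:G} give
\[
 \theta(n-i)\tau_T\le i\tau_0+\kappa(j')+\theta k(j-j')
 \et (n-i)\tau_T\le jk.
\]
Since $N_T^\theta\le\sum_IN_I^\theta$, we conclude that
\[
 \bE[N_T^\theta]\ll\sum_{i=0}^{e}\alpha^j\ell_i\,2^{\theta(n-i)y}
 \ll\alpha^n\max(2^{\theta y},2^{n\theta y}).
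\]
The result follows because $\bE[N_T^{1/n}]\le\bE[N_T^\theta]^{1/(n\theta)}$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

We fix a consistent family $(\tau_T)_{T\in\cF}$, and real numbers $\xi<\xi'<\xi_0$, where
\[
 \xi_0=dm-\max_{T\in\cF}\,(jk-n\tau_T).
\]
For each integer $M\ge1$, let $E_M$ be the closed set of all $A\in\cG$ which satisfy
\begin{equation}\label{eq:EM}
 \psi_j(A,B)\ge2^{-\alpha}
\end{equation}
for each $T\in\cF$, each integer $\alpha\ge M$, and each rational $B$ of dimension $e$ with $\log H(B)\le\tau_T\alpha-\sqrt\alpha$. Its points have $\tau_T(A)\ge\tau_T$ for all $T\in\cF$. We first transport the random objects of Section~\ref{sec:fam} to the lattice $\bZ^n$.

\begin{proposition}\label{prop:measures}
Let $T_0\in\cF$. There are a constant $c$ and finite measures $\nu_t$ $(t\ge2)$ on $\cG$, with continuous densities, which have the following properties.
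\begin{itemize}
 \item[1)] The measures $\nu_t$ converge weakly to $\nu$ as $t\to\infty$.
 \item[2)] For each $A$ in the support of $\nu_t$, there is a rational $B$ of dimension $e_0$ with $\log H(B)\le\tau_{T_0}t+\sqrt t+c$ and $\psi_{j_0}(A,B)\le2^{c-t}$.
 \item[3)] Let $F_{M,t}$ be the set of all $A$ with $\nu_t(\cB(A,2^{-\alpha}))<2^{-\xi'\alpha}$ for each integer $\alpha\ge M$. This set is open, and
 \[
  \epsilon_M:=\sup_{t\ge M}\nu_t\big(\cG\setminus(E_M\cap F_{M,t})\big)
 \]
 tends to $0$ as $M\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix once and for all a continuous function $\varphi\ge0$ with compact support on $\SL_n(\bR)$, which is right invariant under $\mathrm{SO}(n)$ and has integral $1$. Here the Haar measure gives covolume $1$ to $\SL_n(\bZ)$. With $\Lambda$ and $A$ as in Section~\ref{sec:fam}, define $\nu_t$ by
\begin{equation}\label{eq:nut}
 \int f\,d\nu_t=\bE\sum_{g\bZ^n=\Lambda}\varphi(g)f(g^{-1}A).
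\end{equation}
The sum has $O(1)$ non-zero terms, and $\nu_t$ has a continuous density. Property 2) follows from (A3) with $B=g^{-1}S$.

As $t\to\infty$, the law of $\Lambda$ converges weakly to the invariant probability measure on $\SL_n(\bR)/\SL_n(\bZ)$. This is the equidistribution of expanding horospheres \cite[\S2]{KM1996}. For continuous $f$, the sum in \eqref{eq:nut} is a continuous function of $(\Lambda,A)$ with compact support. For each $A$, its invariant mean over $\Lambda$ is $\int\varphi(g)f(g^{-1}A)\,dg=\int f\,d\nu$. The convergence is uniform in $A$ since $\cG$ is compact, and 1) follows.

By (A3), Proposition~\ref{prop:moment} implies that
\begin{equation}\label{eq:moment}
 \int N_T(\bZ^n,A;2^{\tau_T\alpha+y},2^{-\alpha})^{1/n}\,d\nu_t(A)
 \ll\alpha^n\max(2^{y/n},2^y)
\end{equation}
for all $T\in\cF$, all $y$ and all large integers $\alpha$, uniformly in $t$. Taking $y=-\sqrt\alpha$, we get
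\[
 \nu_t(\cG\setminus E_M)\ll\sum_{\alpha\ge M}\alpha^n2^{-\sqrt\alpha/n}
\]
for large $M$, and this tends to $0$.

Next we estimate the measure of a ball. Grouping the terms of \eqref{eq:nut} gives
\[
 \int f\,d\nu_t=\sum_\gamma\int\varphi(a\,u(U)\gamma)\
 \bE f\big((a\,u(U)\gamma)^{-1}A\big)\,dU,
\]
where $U$ now runs through all real matrices, and $\gamma$ runs through $\SL_n(\bZ)$ modulo left multiplication by the integral matrices $u(\cdot)$. For each $\gamma$ which contributes, choose $g_\gamma=a\,u(U_\gamma)\gamma$ in the support of $\varphi$. The rational subspace $S_\gamma=\gamma^{-1}S=g_\gamma^{-1}S$ has height $\ll H_0$. Each subspace arises in this way from $O(1)$ classes $\gamma$. Indeed, if $S_{\gamma'}=S_\gamma$, then $\gamma'\gamma^{-1}$ is block triangular, with the same diagonal blocks as the bounded matrix $g_{\gamma'}g_\gamma^{-1}$.

With $U'=(\lambda/\lambda')(U-U_\gamma)$, we have $a\,u(U)\gamma=u(U')g_\gamma$ and $dU=H_0^{-n}dU'$. So, for $f\ge0$, the term indexed by $\gamma$ is
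\[
 \ll H_0^{-n}\int_{\|U'\|\ll1}\bE f\big(g_\gamma^{-1}u(-U')A\big)\,dU'.
\]
Let $f$ be the indicator function of $\cB(A_1,2^{-\alpha})$, and put $\beta=\min(\alpha,t)$. For the value of $f$ above to be non-zero, the subspace $g_\gamma^{-1}u(-U')A_0$ must lie within $O(2^{-\beta})$ of $A_1$. This forces $\psi_{j_0}(A_1,S_\gamma)\ll2^{-\beta}$. It also confines $(U',C,C')$ to a set of measure $\ll2^{-\beta(dm-j_0k_0)}$, because the map
\[
 (U',C,C')\longmapsto u(-U')(C\oplus C')
\]
is a submersion onto the manifold $\{A'\in\cG\,;\ \dim(A'\cap S)=j_0\}$, which has dimension $dm-j_0k_0$. Given $(U',C,C')$, the probability that $f$ is non-zero is $\ll2^{-dm(\alpha-\beta)}$. Hence, for some integer $c$ depending only on $n$, we have
\begin{equation}\label{eq:ball}
 \nu_t(\cB(A_1,2^{-\alpha}))\ll H_0^{-n}\,2^{j_0k_0\beta-dm\alpha}\,
 N_{T_0}(\bZ^n,A_1;2^cH_0,2^{c-\beta}).
\end{equation}

Suppose that $M$ is large and that $t\ge M$. Recall that $H_0\ge2^{\tau_0\beta}$ for $\beta\le t$. By \eqref{eq:moment} and Markov's inequality, the last factor of \eqref{eq:ball} is at most $H_0^n2^{-n\tau_0\beta+\sqrt\beta}$ for all $\beta=M,\dots,t$, except for $A_1$ in a set of $\nu_t$-measure $\ll\sum_{\beta\ge M}\beta^n2^{-\sqrt\beta/n}$. Outside of this set, since $0\le j_0k_0-n\tau_0\le dm-\xi_0$, we get
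\[
 \nu_t(\cB(A_1,2^{-\alpha}))\ll2^{-\xi_0\alpha+\sqrt\alpha}\quad(\alpha\ge M),
\]
and so $A_1\in F_{M,t}$. Thus $\epsilon_M\to0$.

Finally, $F_{M,t}$ is open. Each of its defining conditions is open, and all but finitely many of them hold everywhere, since $\nu_t$ has bounded density and $\xi'<dm$.
\end{proof}

\begin{proposition}\label{prop:real}
The set of totally irrational $A\in\cG$ with $\tau_T(A)=\tau_T$ for each $T\in\cF$ is non-empty and has Hausdorff dimension $\xi_0$.
\end{proposition}

\begin{proof}
Let $T\in\cF$ and $\sigma>\tau_T$. By (A3) and Lemma~\ref{lem:tube}, each set $\{A\,;\ \psi_j(A,B)\le2^{-\alpha}\}$ is covered by $\ll2^{(dm-jk)\alpha}$ balls of radius $2^{-\alpha}$. By (A5), there are $\ll2^{n\sigma\alpha}$ rational $B$ with $H(B)\le2^{\sigma\alpha}$. So the dimension is at most $dm-jk+n\sigma$, and thus at most $\xi_0$.

We now construct a measure on our set. Since $E_M$ is closed, Parts 1) and 3) of Proposition~\ref{prop:measures} show that $\nu(E_M)\to1$. Fix $M_0$ such that $E=E_{M_0}$ has $\nu(E)>1/2$. We call a continuous function $\phi\ge0$ on $\cG$ \emph{admissible} if the measure $\mu_\phi=\phi1_E\nu$ satisfies
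\begin{equation}\label{eq:adm}
 \mu_\phi(\cG)>\frac12\et
 \sup_{A\in\cG,\ \alpha\ge0}2^{\xi\alpha}\mu_\phi(\cB(A,2^{-\alpha}))<c_0.
\end{equation}
Here $\alpha$ is an integer, and $c_0$ is fixed so that the constant function $1$ is admissible.

We claim the following. Let $\phi$ be admissible, let $T_0\in\cF$ and let $\Omega$ be a closed set with $\nu(\Omega)=0$. Then, for each large enough $t$, there is an admissible function whose support avoids $\Omega$ and is contained in the supports of $\phi$ and of the measure $\nu_t$ attached to $T_0$.

To prove this, we first show that $\mu'=\phi\,1_{E\cap F_{M,t}}\,\nu_t$ satisfies \eqref{eq:adm} if we take $M>M_0$ large and then $t$ large. Let $O_M$ be the open set on which the finitely many inequalities \eqref{eq:EM} with $M_0\le\alpha<M$ hold strictly. We have $O_M\cap E_M\subseteq E$. We also have $\nu(E\setminus O_M)=0$, because each $\psi_j(\cdot,B)$ has a density by \eqref{eq:james}. Therefore
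\[
 \liminf_{t\to\infty}\mu'(\cG)\ge\int_{O_M}\phi\,d\nu-\epsilon_M\|\phi\|_\infty
 \ge\mu_\phi(\cG)-\epsilon_M\|\phi\|_\infty>\frac12
\]
if $M$ is large. For $\alpha>M$, a ball of radius $2^{-\alpha}$ which meets $F_{M,t}$ lies in a ball of radius $2^{1-\alpha}$ centered in that set. If $M$ is large, its $\mu'$-measure is thus at most
\[
 \|\phi\|_\infty2^{-\xi'(\alpha-1)}\le(c_0/2)\,2^{-\xi\alpha}.
\]
For each of the finitely many $\alpha\le M$, we have
\[
 \limsup_{t\to\infty}\ \sup_A\mu'(\cB(A,2^{-\alpha}))\le\sup_A\mu_\phi(\cB(A,2^{-\alpha}))
\]
by weak convergence, since $\cG$ is compact and since $E$ and the balls are closed. So $\mu'$ satisfies \eqref{eq:adm}.

Let $w_t$ be the density of $\nu_t$. Choose a continuous function $\chi$ with values in $[0,1]$ and with compact support in the open set $F_{M,t}\setminus\Omega$, such that $\int\chi\,d\mu'>1/2$. Then $\chi\phi w_t$ is admissible, and the claim is proved.

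Starting from the function $1$, we apply the claim repeatedly, with $t$ tending to infinity. We use each $T_0\in\cF$ infinitely often. We let $\Omega$ run through the countably many sets $\{A\,;\ \psi_j(A,B)=0\}$, for all types and all rational $B$ of dimension $e$. This produces admissible functions with decreasing compact supports. The associated measures have mass between $1/2$ and $c_0$, so they have a non-zero weak limit point $\mu$.

Each $A$ in the support of $\mu$ is totally irrational and lies in $E$. By Part 2) of Proposition~\ref{prop:measures}, it also has $\tau_T(A)\le\tau_T$ for each $T\in\cF$. So it belongs to our set. Finally, each open ball of radius $2^{-\alpha}$ has $\mu$-measure at most $c_02^{-\xi\alpha}$. By the mass distribution principle, the dimension is at least $\xi$, and $\xi<\xi_0$ was arbitrary.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:all}]
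Since the points of $\Pi$ are consistent, Theorem~\ref{thm:main} is a special case of Proposition~\ref{prop:real}. With Proposition~\ref{prop:nec}, it gives the first assertion of Theorem~\ref{thm:all}. Moreover, the points of $\Pi$ and those of the spectrum all satisfy Part 1) of Lemma~\ref{lem:step} and its dual. So they satisfy
\[
 \tau_{j,k}\le\tau_{j,m}\le\frac jd\,\tau_{d,m}\et
 \tau_{j,k}\le\tau_{d,k}\le\frac km\,\tau_{d,m}.
\]
For such points, the condition $\tau_{d,m}\le\min(d,m)/n$ implies \eqref{eq:region}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:last} and \ref{thm:fixed}]
Let $\cF$ be the set of prescribed types. By Propositions \ref{prop:nec} and \ref{prop:real}, it remains to show that the stated conditions imply consistency. In both cases they imply \eqref{eq:G}, and they imply \eqref{eq:D} and \eqref{eq:U} for pairs of types in $\cF$. For Theorem~\ref{thm:last}, this is \eqref{eq:eta}. For Theorem~\ref{thm:fixed}, it holds because \eqref{eq:fixed} says that $(j-\tau_e)/e$ and $\tau_e/(n-e)$ are non-increasing in $e$. Thus (C1) and (C2) hold whenever $T'\in\cF$.

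The difference between the two sides of (C1) is affine in each of the variables $j'$ and $k'$, and (C1) holds for $j'=0$ by \eqref{eq:G}. So it suffices to check (C1) for
\[
 j'=\min(j,j_0)\et k'\in\{\max(k,k_0),\,m\}.
\]
Dually, it suffices to check (C2) for $k'=\min(k,k_0)$ and $j'\in\{\max(j,j_0),\,d\}$. All these types belong to $\cF$, except possibly the type $(d,\min(k,k_0))$ in the setting of Theorem~\ref{thm:fixed}.

In that setting, put $k'=\min(k,k_0)$, and let $\Delta(j')$ be the right side of (C2) minus its left side. This is an affine function with $\Delta(j)\ge0$ and with slope
\[
 \rho_1=\frac{e}{n-e_0}(k'-\tau_{T_0})-\tau_T.
\]
Since $n\tau_T\le jk$, we also have $\Delta(d)\ge k'\rho_2$, where
\[
 \rho_2=\frac{e}{n-e_0}(\tau_{T_0}+d-j)-j+\tau_T.
\]
Now
\[
 \rho_1+\rho_2=\frac{e\,(n-\max(e,e_0))}{n-e_0}-j\ge0.
\]
This is clear if $e\le e_0$. Otherwise, it follows from $e(n-e)\ge j(n-j)\ge j(n-e_0)$, as $j\le e\le n-j$ and $j\le e_0$. So $\rho_1\ge0$ or $\rho_2\ge0$, and in both cases $\Delta(d)\ge0$.
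\end{proof}

\section{Link with parametric geometry of numbers}\label{sec:link}

It remains to prove Theorem~\ref{thm:sharp}. Following the idea of de Saxc\'e's correspondence \cite{dS2026}, we read last angles from a diagonal orbit. For $A\in\cG$ and $q\ge0$, let $L_1(q)\le\dots\le L_n(q)$ be the logarithms of the successive minima of $\bZ^n$ for the norm
\[
 \|x\|_q=\big(\|p_Ax\|^2+2^{2q}\|p_{A^\perp}x\|^2\big)^{1/2}.
\]
For a rational subspace $V$, (A1) shows that the logarithm of the covolume of $V\cap\bZ^n$ for this norm is
\begin{equation}\label{eq:LV}
 L_V(q)=\log H(V)+\sum_{s=1}^{\dim V}\big(q+\log\psi_s(A,V)\big)^++O(1).
\end{equation}
We use the realization theorem for templates of \cite{DFSU2024}, which extends \cite{R2015}. After a linear change of variables, it reads as follows.

\begin{theorem}[Das, Fishman, Simmons, Urba\'nski]\label{thm:DFSU}
Let $\uP=(P_1,\dots,P_n)\colon[0,\infty)\to\bR^n$ be continuous and piecewise linear, with slopes in $[0,1]$, such that $P_1\le\dots\le P_n$ and $P_1(q)+\dots+P_n(q)=mq$. Suppose that $P_1+\dots+P_r$ is convex with integer slopes on each interval where $P_r<P_{r+1}$. Then there exists $A\in\cG$ for which all differences $L_i-P_i$ are bounded.
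\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
The hypothesis implies that $d,m\ge2$. Define
\[
 q_0=n\et\sigma q_{s+1}=q_s+dm-n\quad(0\le s\le m).
\]
Then $q_1=dm/\sigma>q_0$, and so the sequence is increasing. Put $Q=q_{m+1}$. Summing the first $m$ relations and using $\sigma>1$, we get
\[
 m(\sigma-1)Q>(\sigma-1)(q_1+\dots+q_m)=m(dm-n)-q_m+n.
\]
Adding the last relation $\sigma Q=q_m+dm-n$ gives
\begin{equation}\label{eq:fail}
 (m+1)\sigma>m\,\frac{(d-1)m}{Q}+m.
\end{equation}

We define $\uP(q)$ as the ordered list of the positions of $n$ particles. For $q\le n$, they all have position $mq/n$.

On $[n,Q]$, we keep $d-1$ of them at rest at position $m$. We number the others from $0$ to $m$. Particle $s$ rests during $[q_s,q_{s+1}]$, and moves with speed $1$ during the remainder of $[n,Q]$. So, at each of the times $q_1,\dots,q_m$, a highest particle stops and a lower one starts.

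After time $Q$, particles with equal positions form a group and move together. We distribute the total speed $m$ among the groups from the bottom up, giving each group as much as possible subject to the bound $1$ per particle. Groups can then only merge, and the lowest is faster than the highest. So all particles meet at some time $\rho n$ with $\rho>1$. We extend $\uP$ by the rule $\uP(\rho q)=\rho\uP(q)$ for $q\ge n$.

Consider an interval on which $P_r<P_{r+1}$. Within $[n,Q]$, the slope of $P_1+\dots+P_r$ is the number of moving particles among the $r$ lowest, and it can only increase. Within $[Q,\rho n]$, it has its largest possible value $\min(r,m)$. So Theorem~\ref{thm:DFSU} applies and provides a subspace $A$.

At the points $q>n$ where $\uP$ is differentiable, we have
\begin{equation}\label{eq:Sigma}
 \Sigma(q):=\sum_{i=1}^n(1-P_i'(q))P_i(q)\ge\sigma q.
\end{equation}
Indeed, on $[q_s,q_{s+1}]$, the positions of the particles at rest add up to $(d-1)m+q_s-d=\sigma q_{s+1}$. On $[Q,\rho n]$, the weights $1-P_i'$ are non-decreasing in $i$ and have sum $d$, so that $\Sigma(q)\ge dmq/n$.

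Let $[a,b]\subseteq[n,\rho n]$ be an interval with $a<b$ on which $\uP$ is affine and $P_r<P_{r+1}$. Put $s=\sum_{i\le r}(1-P_i')$. For large $N$, the points which realize the first $r$ minima span the same subspace $V$ for all $q\in[\rho^Na,\rho^Nb]$, because $L_r<L_{r+1}$ there. By Minkowski's second theorem, $L_V=P_1+\dots+P_r+O(1)$ on this interval, where the constants now depend on $A$. Comparing with \eqref{eq:LV}, we find that
\begin{equation}\label{eq:V}
 \psi_s(A,V)\ll2^{-\rho^Nb}\et\psi_{s+1}(A,V)\gg2^{-\rho^Na}.
\end{equation}
Apply this with $r=s=d$ and $b=q_1$, and then with $r=s=d-1$ and $b=Q$. In both cases $\log H(V)\le\rho^Nrm+O(1)$, and we obtain
\[
 \tau_{d,m}(A)\le\frac{dm}{q_1}=\sigma\et\tau_{d-1,m}(A)\le\frac{(d-1)m}{Q}.
\]

In view of \eqref{eq:fail}, it remains to show that $\tau_{d,m}(A)\ge\sigma$. Fix a point $q'\in(n,\rho n)$ where $\uP$ is differentiable. Let $q=\rho^Nq'$ with $N$ large, and let $B$ be rational of dimension $d$ with $\psi_d(A,B)\le2^{-q}$. For each $r$ with $P_r(q')<P_{r+1}(q')$, apply \eqref{eq:V} to a small interval around $q'$. It shows that $\dim(B\cap V)\le s$. So at most $s$ of the logarithmic minima of $B\cap\bZ^n$ for $\|\cdot\|_q$ are smaller than $L_{r+1}(q)$. As this holds for each such $r$, their sum is at least $\Sigma(q)-O(1)$. By \eqref{eq:LV}, Minkowski's second theorem and \eqref{eq:Sigma}, we get
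\[
 \log H(B)=L_B(q)+O(1)\ge\sigma q-O(1).
\]
Given $\epsilon>0$, we can choose finitely many points $q'$ so that each interval $[(1-\epsilon)\alpha,\alpha]$ with $\alpha$ large contains one of the numbers $\rho^Nq'$. Thus $\tau_{d,m}(A)\ge(1-\epsilon)\sigma$, and the conclusion follows.
\end{proof}

\end{document}
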